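# A short proof of the derivation of the focusing $\Phi^6_1$ measure with sharp cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhat and Rout derived the Gibbs measure of the focusing quintic NLS on the circle, up to the critical mass, from bosonic Gibbs states with a sharp cut-off on the particle number. We give a short, elementary and self-contained proof, which also yields an explicit error bound. The free Gibbs state is a mixture of coherent states, and coherent states are approximate eigenvectors of the interaction. Bessel's and Gronwall's inequalities then show that switching on the interaction only reweights the mixture, up to a small error in trace norm.

## 1. Setting and results

We use the model of [FR]. Let $\mathbb T=\mathbb R/\mathbb Z$, $\mathfrak h=L^2(\mathbb T)$ and $h=1-\Delta$. The eigenfunctions of $h$ are $e_k=e^{2\pi ikx}$, with eigenvalues $\lambda_k=1+4\pi^2k^2$, $k\in\mathbb Z$. Let $\mathcal F=\bigoplus_{n\ge0}\mathfrak h^{\otimes_s n}$ be the bosonic Fock space. Fix $K>0$, put $\chi=\mathbf 1_{[0,K]}$, and let $0<\varepsilon\le1$. The operator, trace and Hilbert–Schmidt norms are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Inner products are linear in the second variable.

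For a bounded self-adjoint operator $\xi$ on $\mathfrak h^{\otimes p}$, define an operator on $\mathcal F$ and a function on $\mathfrak h$ by
$$
\Theta_\varepsilon(\xi)=\bigoplus_{n\ge0}\varepsilon^p\sum_I\xi_I,\qquad \theta_\xi(f)=\langle f^{\otimes p},\xi f^{\otimes p}\rangle .
$$
Here $I$ runs over the ordered $p$-tuples of distinct elements of $\{1,\dots,n\}$, and $\xi_I$ is $\xi$ acting on the variables in $I$. This is the usual Wick quantisation. On the $n$-particle sector its norm is at most $(\varepsilon n)^p\|\xi\|$. Taking $\xi$ to be the identity on $\mathfrak h$ gives the rescaled particle number $\mathcal N_\varepsilon=\bigoplus_n\varepsilon n$ and the mass $\|f\|^2$.

For real $v\in L^\infty(\mathbb T)$, let $V$ be multiplication by $\frac13v(x_1-x_2)v(x_1-x_3)$ on $\mathfrak h^{\otimes3}$. The quantum and classical interactions are
$$
\mathcal V_\varepsilon=\Theta_\varepsilon(V),\qquad \mathcal V(f)=\theta_V(f)=\frac13\int_{\mathbb T}(v*|f|^2)^2\,|f|^2 .
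$$

**Quantum model.** Let $H_{\varepsilon,0}=\bigoplus_n\varepsilon\sum_{i=1}^nh_i$, $H_\varepsilon=H_{\varepsilon,0}-\mathcal V_\varepsilon$ and $Z_{\varepsilon,0}=\operatorname{Tr}e^{-H_{\varepsilon,0}}$. The relative partition function $\mathcal Z_\varepsilon$ and the correlation operators $\gamma^p_\varepsilon$ are defined by
$$
\mathcal Z_\varepsilon=\frac{\operatorname{Tr}\big(\chi(\mathcal N_\varepsilon)e^{-H_\varepsilon}\big)}{Z_{\varepsilon,0}},\qquad
\operatorname{Tr}(\xi\gamma_\varepsilon^p)=\frac{\operatorname{Tr}\big(\chi(\mathcal N_\varepsilon)\Theta_\varepsilon(\xi)e^{-H_\varepsilon}\big)}{\operatorname{Tr}\big(\chi(\mathcal N_\varepsilon)e^{-H_\varepsilon}\big)}\quad\text{for all }\xi .
$$

**Classical model.** Let $(g_k)_{k\in\mathbb Z}$ be independent complex Gaussians with density $\pi^{-1}e^{-|g|^2}$. The free field is $u=\sum_k\lambda_k^{-1/2}g_ke_k$. Set
$$
z=\mathbb E\big[\chi(\|u\|^2)e^{\mathcal V(u)}\big],\qquad
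\gamma^p=z^{-1}\,\mathbb E\big[\chi(\|u\|^2)e^{\mathcal V(u)}\,|u^{\otimes p}\rangle\langle u^{\otimes p}|\big].
$$
We have $z>0$. Indeed, for large $R$ the independent sums $\sum_{|k|\le R}|g_k|^2/\lambda_k$ and $\sum_{|k|>R}|g_k|^2/\lambda_k$ are each at most $K/2$ with positive probability. For $p=0$, $\xi$ is a number and $\gamma^0_\varepsilon=\gamma^0=1$.

**Theorem.** *For every $K>0$ and integer $p\ge0$ there is $C=C(K,p)$ such that, for all real $v\in L^\infty(\mathbb T)$ and all $0<\varepsilon\le1$,*
$$
\big\|\mathcal Z_\varepsilon\gamma^p_\varepsilon-z\gamma^p\big\|_1\le C\exp\big(K^3\|v\|_{L^\infty}^2\big)\,\varepsilon^{1/8}.
$$

For the local model, define $z_{\rm loc}$ and $\gamma^p_{\rm loc}$ as above, with $\mathcal V(u)$ replaced by $\frac13\|u\|_{L^6}^6$. The focusing $\Phi^6_1$ measure exists precisely when $z_{\rm loc}<\infty$. This holds for $K$ up to and including a critical mass $K_{\max}$, by Oh, Sosoe and Tolomeo [OST], following [LRS, B]. We quote this fact only to identify the range of $K$ in part (b) below. No proof in this paper uses it.

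As in [FR], let $U\ge0$ be a continuous even function on $\mathbb R$ with $\int U=1$, and put $v^N(x)=NU(Nx)$ for $x\in[-\frac12,\frac12)$. A superscript $N$ marks objects built from $v^N$. Let $N_\varepsilon\to\infty$ be any family such that, for small $\varepsilon$,
$$
K^3\|v^{N_\varepsilon}\|_{L^\infty}^2\le\tfrac19\log(1/\varepsilon).\tag{1}
$$
Such families exist because each $v^N$ is bounded: take the largest integer $N\le1/\varepsilon$ satisfying (1). If $U$ is bounded, one may take $N_\varepsilon=c\sqrt{\log(1/\varepsilon)}$ with $c=(3K^{3/2}\|U\|_{L^\infty})^{-1}$.

**Corollary.** *The following hold as $\varepsilon\to0$, for every $p\geq 1$.*

*(a) For every $K>0$ and real $v\in L^\infty(\mathbb T)$, we have $\mathcal Z_\varepsilon\to z$ and $\|\gamma_\varepsilon^p-\gamma^p\|_1\to0$.*

*(b) If $z_{\rm loc}<\infty$, and hence for every $K\le K_{\max}$, we have $\mathcal Z_\varepsilon^{N_\varepsilon}\to z_{\rm loc}$ and $\|\gamma_\varepsilon^{p,N_\varepsilon}-\gamma_{\rm loc}^p\|_1\to0$.*

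*(c) If $z_{\rm loc}=\infty$, then $\mathcal Z_\varepsilon^{N_\varepsilon}\to\infty$.*

Parts (a) and (b) contain the two main theorems of [FR] at full strength.

## 2. Previous work and what is new

Nonlinear Gibbs measures were first derived from Bose gases by Lewin, Nam and Rougerie [LNR] with a variational method, and then by Fröhlich, Knowles, Schlein and Sohinger [FKSS] with a perturbative expansion. We know of three derivations for the focusing quintic model.

- **Rout and Sohinger [RS]** treat smooth cut-offs, with small mass in the local case. They use the expansion of [FKSS], diagrammatic bounds and the Helffer–Sjöstrand formula.
- **Lü, Nam and Zhu [LNZ]** reach the critical mass with smooth quantum cut-offs that sharpen in the limit. Their interaction range shrinks like $(\log(1/\varepsilon))^{-1/2}$ at the critical mass and polynomially below it. They also prove divergence above it. They use the variational principle, quantum de Finetti and Berezin–Lieb estimates, a non-factorised trial state and tail estimates for lower symbols.
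- **Farhat and Rout [FR]** treat the sharp quantum cut-off, for some unspecified $N_\varepsilon\to\infty$. They expand to all orders in the interaction. Each term is identified by an induction on Wigner measures, supported by moment bounds for fractional kinetic energies and a compactness argument.

More recently, Liang [L1, L2] simplified the variational method by working with upper symbols, that is, with mixtures of coherent states. In [L2] this is combined with relative entropy to treat defocusing gases in two and three dimensions. We share the upper-symbol viewpoint but do not use entropy.

**The new contribution is the proof.** Its main step is Lemma 1, an elementary inequality that compares the interacting Gibbs operator with a mixture of coherent states in trace norm on the whole Fock space. The cut-off can then be treated as part of a bounded observable, so it needs no smoothness. Uniformity in $\xi$ is automatic. The proof needs no series expansion, Wigner or de Finetti measures, finite-dimensional localisation or compactness. It also avoids the Golden–Thompson inequality and all inequalities for quantum entropy.

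As by-products we obtain, for the sharp cut-off, an explicit error bound and the logarithmic range (1), which has the same order as the critical-mass range of [LNZ]. We do not recover their polynomial range for subcritical mass, and we have not optimised the exponent $1/8$.

Three ingredients are classical, and we prove each of them below. The representation (4) of the free state is due to Glauber [G]. The computation behind (6) is Hoeffding's for the variance of a $U$-statistic [H]. Inequality (2) says that the Wigner–Yanase skew information is at most the average variance in any decomposition into pure states; see [WY, TP].

## 3. Perturbing a mixture of approximate eigenvectors

**Lemma 1.** *Let $L$ be a self-adjoint operator on a separable Hilbert space such that $e^{-L}=\mathbb E|\psi\rangle\langle\psi|$ for a random unit vector $\psi$. Let $W$ be a deterministic self-adjoint operator and $w$ a real random variable, with $\|W\|\le M$ and $|w|\le M$. Put $\sigma=(\mathbb E\|(W-w)\psi\|^2)^{1/2}$. Then*
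$$
\big\|e^{-L+W}-\mathbb E\big[e^w|\psi\rangle\langle\psi|\big]\big\|_1\le3e^{2M}\sigma .
$$

*Proof.* Put $A_t=e^{-L/2+tW}$ for $0\le t\le\frac12$. Since $\operatorname{Tr}e^{-L}=1$, the min–max principle gives $\|A_t\|_2\le e^{tM}$.

*Step 1: $W$ almost commutes with $A_0$.* Let $(\phi_i)$ be an orthonormal eigenbasis of $A_0$, with eigenvalues $a_i>0$. Because $\mathbb E|\psi\rangle\langle\psi|=A_0^2$, the random variables $\zeta_i=\langle\phi_i,\psi\rangle/a_i$ are orthonormal in $L^2(\mathbb P)$. For the same reason,
$$
\mathbb E\big[\langle\phi_i,(W-w)\psi\rangle\,\overline{\zeta_j}\big]=a_jW_{ij}-a_iw_{ij},
$$
where $W_{ij}=\langle\phi_i,W\phi_j\rangle$ and $w_{ij}=\mathbb E[w\zeta_i\overline{\zeta_j}]$ are Hermitian matrices. Bessel's inequality in $L^2(\mathbb P)$, summed over $i$, gives
$$
\sigma^2\ge\sum_{i,j}|a_jW_{ij}-a_iw_{ij}|^2 .
$$
Add to this the same inequality with $i$ and $j$ exchanged:
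$$
2\sigma^2\ge\sum_{i,j}\Big[(a_i^2+a_j^2)\big(|W_{ij}|^2+|w_{ij}|^2\big)-4a_ia_j\operatorname{Re}\big(W_{ij}\overline{w_{ij}}\big)\Big].
$$
Since $2\operatorname{Re}(W_{ij}\overline{w_{ij}})\le|W_{ij}|^2+|w_{ij}|^2$, each bracket is at least $(a_i-a_j)^2|W_{ij}|^2$. Hence
$$
\|[W,A_0]\|_2\le\sqrt2\,\sigma.\tag{2}
$$

*Step 2: the exponential almost factorises.* By Duhamel's formula, $t\mapsto A_t$ is $C^1$ in operator norm, with $\dot A_t=\int_0^1A_t^sWA_t^{1-s}\,ds$. Work in an eigenbasis of $A_t$, with eigenvalues $b_i$. The $(i,j)$ entry of $\dot A_t-WA_t$ is that of $W$ multiplied by $\int_0^1(b_i^sb_j^{1-s}-b_j)\,ds$. This factor has modulus at most $|b_i-b_j|$, because $b_i^sb_j^{1-s}$ lies between $b_i$ and $b_j$. Thus
$$
\|\dot A_t-WA_t\|_2\le\|[W,A_t]\|_2 .
$$
Let $D_t=A_t-e^{tW}A_0$. Then
$$
D_t=\int_0^te^{(t-r)W}(\dot A_r-WA_r)\,dr,\qquad [W,A_r]=[W,D_r]+e^{rW}[W,A_0].
$$
By Minkowski's inequality and (2), the bounded function $y(t)=e^{-tM}\|D_t\|_2$ satisfies
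$$
y(t)\le\int_0^t\big(2My(r)+\sqrt2\,\sigma\big)\,dr .
$$
Gronwall's inequality gives $y(t)\le\sqrt2\,\sigma te^{2Mt}$. In particular,
$$
\|A_{1/2}-e^{W/2}A_0\|_2\le e^{3M/2}\sigma.\tag{3}
$$

*Step 3: squaring.* We use twice the inequality $\|XX^*-YY^*\|_1\le(\|X\|_2+\|Y\|_2)\|X-Y\|_2$. With $X=A_{1/2}$ and $Y=e^{W/2}A_0$, the bound (3) gives
$$
\big\|e^{-L+W}-e^{W/2}e^{-L}e^{W/2}\big\|_1\le2e^{2M}\sigma .
$$
Next take the vectors $X=e^{W/2}\psi$ and $Y=e^{w/2}\psi$. The spectral theorem gives $\|X-Y\|\le\frac12e^{M/2}\|(W-w)\psi\|$. Taking expectations, we get
$$
\big\|e^{W/2}e^{-L}e^{W/2}-\mathbb E\big[e^w|\psi\rangle\langle\psi|\big]\big\|_1\le e^M\sigma .
$$
Adding the last two bounds proves the lemma. ∎

## 4. The free state is such a mixture

The coherent state of $f\in\mathfrak h$ is the unit vector
$$
\psi_f=e^{-\|f\|^2/(2\varepsilon)}\bigoplus_{n\ge0}\frac{(f/\sqrt\varepsilon)^{\otimes n}}{\sqrt{n!}}\in\mathcal F .
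$$
Using the same Gaussians $g_k$ as in $u$, define
$$
c_k=\frac{\varepsilon}{e^{\varepsilon\lambda_k}-1},\qquad u_\varepsilon=\sum_k\sqrt{c_k}\,g_ke_k,\qquad\psi=\psi_{u_\varepsilon}.
$$

**Lemma 2.** *We have*
$$
e^{-H_{\varepsilon,0}}/Z_{\varepsilon,0}=\mathbb E|\psi\rangle\langle\psi| .\tag{4}
$$
*Moreover, for every bounded self-adjoint $\xi$ on $\mathfrak h^{\otimes p}$,*
$$
\Big(\mathbb E\big\|\big(\Theta_\varepsilon(\xi)-\theta_\xi(u)\big)\psi\big\|^2\Big)^{1/2}\le C_p\|\xi\|\,\varepsilon^{1/4}.\tag{5}
$$

*Proof of (4).* Use the occupation-number basis of $\mathcal F$, in which $H_{\varepsilon,0}$ is diagonal with eigenvalues $\varepsilon\sum_k\lambda_kn_k$. The coordinates of $\psi$ are
$$
\prod_ke^{-|\alpha_k|^2/2}\frac{\alpha_k^{n_k}}{\sqrt{n_k!}},\qquad\text{where }\alpha_k=(e^{\varepsilon\lambda_k}-1)^{-1/2}g_k .
$$
Integration in polar coordinates gives
$$
\mathbb E\Big[e^{-|\alpha_k|^2}\frac{\alpha_k^{\,n}\,\overline{\alpha_k}^{\,n'}}{\sqrt{n!\,n'!}}\Big]=\delta_{nn'}\,(1-e^{-\varepsilon\lambda_k})\,e^{-\varepsilon\lambda_kn}.
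$$
Multiply over $k$, using independence and bounded convergence. Since $Z_{\varepsilon,0}^{-1}=\prod_k(1-e^{-\varepsilon\lambda_k})$, this proves (4).

*Proof of (5).* The case $p=0$ is trivial, so let $p\ge1$. First fix $f\ne0$, and put $\phi=f/\|f\|$ and $m=\|f\|^2/\varepsilon$. Then $\psi_f=\bigoplus_n\sqrt{\pi_n}\,\phi^{\otimes n}$, with Poisson weights $\pi_n=e^{-m}m^n/n!$. Write $(n)_j=n(n-1)\cdots(n-j+1)$, so that $\sum_n\pi_n(n)_j=m^j$. It follows that $\langle\psi_f,\Theta_\varepsilon(\xi)\psi_f\rangle=\theta_\xi(f)$. Also,
$$
\|\Theta_\varepsilon(\xi)\psi_f\|^2=\varepsilon^{2p}\sum_n\pi_n\sum_{I,J}\langle\xi_I\phi^{\otimes n},\xi_J\phi^{\otimes n}\rangle .
$$
There are $(n)_{2p}$ disjoint pairs $(I,J)$. Each gives $\theta_\xi(\phi)^2$, so their total contribution to the right side is exactly $\theta_\xi(f)^2$. There are at most $p^2n^{2p-1}$ other pairs, and each gives at most $\|\xi\|^2$ in modulus. Therefore
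$$
\big\|\big(\Theta_\varepsilon(\xi)-\theta_\xi(f)\big)\psi_f\big\|^2\le p^2\|\xi\|^2\,\varepsilon\sum_n\pi_n(\varepsilon n)^{2p-1}\le C_p\|\xi\|^2\,\varepsilon\,(1+\|f\|^2)^{2p-1}.\tag{6}
$$
In the last step we wrote $n^{2p-1}$ as a linear combination of the $(n)_j$ with $j\le 2p-1$, and used $\varepsilon\le1$.

It remains to compare $u_\varepsilon$ with $u$. For $x>0$ we have $0\le\frac1x-\frac1{e^x-1}\le1$, so $0\le\lambda_k^{-1}-c_k\le\min(\varepsilon,\lambda_k^{-1})$. Hence $\|u_\varepsilon\|\le\|u\|$, and
$$
\sum_k\big(\lambda_k^{-1/2}-c_k^{1/2}\big)^2\le\sum_k\min(\varepsilon,\lambda_k^{-1})\le C\sqrt\varepsilon .
$$
For $d_k\ge0$ and $1\le q<\infty$, the triangle inequality bounds the $L^q(\mathbb P)$ norm of $\sum_kd_k|g_k|^2$ by $C_q\sum_kd_k$. So all moments of $\|u\|$ are finite, and $\mathbb E\|u-u_\varepsilon\|^4\le C\varepsilon$. Since
$$
|\theta_\xi(u)-\theta_\xi(u_\varepsilon)|\le2p\,\|\xi\|\,\|u\|^{2p-1}\|u-u_\varepsilon\|,
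$$
the Cauchy–Schwarz inequality gives $\mathbb E|\theta_\xi(u)-\theta_\xi(u_\varepsilon)|^2\le C_p\|\xi\|^2\sqrt\varepsilon$. Together with the expectation of (6) at $f=u_\varepsilon$, this proves (5). ∎

## 5. Proof of the Theorem

In this section, constants $C$ depend only on $K$ and $p$.

**The interaction.** Put $M=\frac13K^3\|v\|_{L^\infty}^2$ and $\tau(x)=\max(-M,\min(x,M))$. Set
$$
L=H_{\varepsilon,0}+\log Z_{\varepsilon,0},\qquad W=\tau(\mathcal V_\varepsilon),\qquad w=\tau(\mathcal V(u)).
$$
By (4), Lemma 1 applies. Since $\tau$ is 1-Lipschitz, the spectral theorem and (5) with $\xi=V$ give
$$
\sigma\le\big(\mathbb E\|(\mathcal V_\varepsilon-\mathcal V(u))\psi\|^2\big)^{1/2}\le CM\varepsilon^{1/4}.
$$

Let $\xi$ be self-adjoint on $\mathfrak h^{\otimes p}$ with $\|\xi\|\le1$, and put
$$
B=\chi(\mathcal N_\varepsilon)\Theta_\varepsilon(\xi),\qquad b=\chi(\|u\|^2)\,\theta_\xi(u).
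$$
Then $\|B\|\le K^p$. The operators $L$, $W$ and $B$ preserve each $n$-particle sector, and $W=\mathcal V_\varepsilon$ on the sectors with $\varepsilon n\le K$. Likewise, $w=\mathcal V(u)$ when $\|u\|^2\le K$. Hence
$$
\mathcal Z_\varepsilon\operatorname{Tr}(\xi\gamma_\varepsilon^p)=\operatorname{Tr}\big(Be^{-L+W}\big),\qquad z\operatorname{Tr}(\xi\gamma^p)=\mathbb E[e^wb].
$$
Lemma 1 therefore gives
$$
\big|\operatorname{Tr}\big(\xi(\mathcal Z_\varepsilon\gamma_\varepsilon^p-z\gamma^p)\big)\big|\le CMe^{2M}\varepsilon^{1/4}+e^M\,\mathbb E\|(B-b)\psi\|.\tag{7}
$$

**The cut-off.** Write
$$
B-b=\chi(\mathcal N_\varepsilon)\big(\Theta_\varepsilon(\xi)-\theta_\xi(u)\big)+\theta_\xi(u)\big(\chi(\mathcal N_\varepsilon)-\chi(\|u\|^2)\big).
$$
For $x,y\ge0$ and $0<\eta\le1$ we have
$$
|\chi(x)-\chi(y)|\le\mathbf 1_{\{|y-K|\le\eta\}}+\eta^{-1}|x-y|,
$$
because $\chi(x)\ne\chi(y)$ forces $K$ to lie between $x$ and $y$. By the spectral theorem and $|\theta_\xi(u)|\le\|u\|^{2p}$,
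$$
\|(B-b)\psi\|\le\big\|\big(\Theta_\varepsilon(\xi)-\theta_\xi(u)\big)\psi\big\|+(K+1)^p\,\mathbf 1_{\{|\|u\|^2-K|\le\eta\}}+\eta^{-1}\|u\|^{2p}\,\big\|(\mathcal N_\varepsilon-\|u\|^2)\psi\big\| .
$$

The mass $\|u\|^2$ is the sum of $|g_0|^2$, whose density is at most $1$, and an independent random variable. So the event in the middle term has probability at most $2\eta$. For the first term we use (5). For the last we use the Cauchy–Schwarz inequality and (5) for the identity on $\mathfrak h$. This gives
$$
\mathbb E\|(B-b)\psi\|\le C\big(\varepsilon^{1/4}+\eta+\eta^{-1}\varepsilon^{1/4}\big).
$$
Choose $\eta=\varepsilon^{1/8}$. The right side of (7) is then at most $Ce^{3M}\varepsilon^{1/8}$, and $3M=K^3\|v\|_{L^\infty}^2$. The supremum over $\xi$ of the left side is $\|\mathcal Z_\varepsilon\gamma_\varepsilon^p-z\gamma^p\|_1$. ∎

## 6. Proof of the Corollary

(a) The Theorem with $p=0$ gives $\mathcal Z_\varepsilon\to z>0$. For general $p$, divide by $\mathcal Z_\varepsilon$.

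(b) By the Theorem and (1), for every $p\ge0$,
$$
\big\|\mathcal Z_\varepsilon^{N_\varepsilon}\gamma_\varepsilon^{p,N_\varepsilon}-z^{N_\varepsilon}\gamma^{p,N_\varepsilon}\big\|_1\le C\varepsilon^{1/8-1/9}\longrightarrow0.\tag{8}
$$
It remains to let $N\to\infty$ in the classical model, which we do as in [RS, FR].

Almost surely $u\in L^6$, since $u(x)$ is a centred complex Gaussian of variance $\sum_k\lambda_k^{-1}<\infty$ for each $x$. The functions $v^N$ are nonnegative, their integrals increase to $1$, and their mass concentrates at $0$. So almost surely $v^N*|u|^2\to|u|^2$ in $L^3$, and $\|v^N*|u|^2\|_{L^3}\le\|u\|_{L^6}^2$. Hölder's inequality gives
$$
\mathcal V^N(u)\le\tfrac13\|u\|_{L^6}^6\qquad\text{and}\qquad\mathcal V^N(u)\to\tfrac13\|u\|_{L^6}^6\quad\text{almost surely.}\tag{9}
$$
Since $z_{\rm loc}<\infty$, dominated convergence yields
$$
\big\|z^N\gamma^{p,N}-z_{\rm loc}\gamma^p_{\rm loc}\big\|_1\le K^p\,\mathbb E\Big[\chi(\|u\|^2)\Big(e^{\frac13\|u\|_{L^6}^6}-e^{\mathcal V^N(u)}\Big)\Big]\longrightarrow0 .
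$$
Combine this with (8) and divide as in (a).

(c) Statements (8) and (9) hold for every $K$. If $z_{\rm loc}=\infty$, then (9) and Fatou's lemma give $z^N\to\infty$. Now apply (8) with $p=0$. ∎

**Remark.** The proof of the Theorem works for any $h>0$ with $\operatorname{Tr}h^{-1}<\infty$, with constants depending on $h$. One replaces $\sqrt\varepsilon$ in the error bounds by $\varepsilon+\sum_k\min(\varepsilon,\lambda_k^{-1})$, which tends to $0$, and bounds the density of $\|u\|^2$ by the lowest eigenvalue of $h$. In particular, part (a) of the Corollary holds for $h=-\partial_x^2+|x|^s$ on $\mathbb R$ with $s>2$, as anticipated in [FR].
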